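\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{oss}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{teo}[defin]{Theorem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\large\textbf{A GEOMETRICALLY BOUNDING LINK COMPLEMENT\\ FROM THREE SIGN CHANGES}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent ABSTRACT: Slavich found an eight-component link complement, made of eight regular ideal octahedra, which is the geodesic boundary of a hyperbolic $4$-manifold made of two regular ideal $24$-cells. We give a short proof, by matching the eight octants of $S^3$ with eight facets of one $24$-cell. The proof also shows that the same $3$-manifold bounds a non-orientable hyperbolic $4$-manifold of minimal volume.

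\section{Introduction}

Long and Reid showed that some closed hyperbolic $3$-manifolds are geodesic boundaries of compact hyperbolic $4$-manifolds and that others are not \cite{LR1}, \cite{LR2}. Explicit examples were given by Ratcliffe and Tschantz \cite{RT1} and by Kolpakov, Martelli and Tschantz \cite{KMT}. We are concerned with the cusped case.

\begin{defin}
A hyperbolic $3$-manifold \emph{geometrically bounds} $\cX$ if $\cX$ is a connected, complete, finite-volume hyperbolic $4$-manifold with totally geodesic boundary, and $\partial\cX$ is isometric to the given $3$-manifold.
\end{defin}

Let $L\subset S^3=\mathbb{R}^3\cup\{\infty\}$ be the link of Figure \ref{fig:link}. In coordinates $(u_1,u_2,u_3)$, its eight components are:
\begin{enumerate}
\item the $u_3$-axis $K_0$, including $\infty$;
\item the circles $K_1,K_2,K_3$ of radii $2,4,6$ about the origin in the plane $u_3=0$;
\item the circles $A^\pm$ of radius $2$ about $(0,\pm3,0)$ in the plane $u_1=0$;
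\item the circles $B^\pm$ of radius $2$ about $(\pm5,0,0)$ in the plane $u_2=0$.
\end{enumerate}
We give a new proof of the main theorem of \cite{S1}:

\begin{teo}[Slavich]\label{main}
The complement of $L$ is hyperbolic and has a tessellation by eight regular ideal octahedra. It geometrically bounds an orientable hyperbolic $4$-manifold $\cX$ with a tessellation by two regular ideal $24$-cells.
\end{teo}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42,thick,
  over/.style={preaction={draw,white,line width=4pt}}]
\foreach \s in {1,-1}{
  \draw (0,3*\s+2) arc (90:270:0.6 and 2);
  \draw (5*\s-2,0) arc (180:360:2 and 0.6);}
\foreach \r in {2,4,6}{\draw[over] (0,0) circle (\r);}
\foreach \s in {1,-1}{
  \draw[over] (0,3*\s-2) arc (-90:90:0.6 and 2);
  \draw[over] (5*\s+2,0) arc (0:180:2 and 0.6);}
\fill (0,0) circle (.16);
\node at (0.9,0) {\small $K_0$};
\node at (45:2.8) {\small $K_1$};
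\node at (45:4.8) {\small $K_2$};
\node at (45:6.8) {\small $K_3$};
\node at (-1.2,4.9) {\small $A^+$};
\node at (-1.2,-4.9) {\small $A^-$};
\node at (7.9,0) {\small $B^+$};
\node at (-7.9,0) {\small $B^-$};
\end{tikzpicture}
\caption{The link $L$. The component $K_0$ is perpendicular to the page.}\label{fig:link}
\end{figure}

In \cite{S1} the $3$-manifold is defined by a gluing of octahedra, and a link diagram is then derived from it by Kirby calculus. Proposition \ref{same} checks directly that this manifold is $S^3\setminus L$. We do not use that diagram, in which two of the small circles appear to be drawn in the wrong order; see Remark \ref{picture}.

Our proof rests on one observation. The group $(\mathbb{Z}/2\mathbb{Z})^3$ acts by sign changes on both $\mathbb{R}^3$ and $\mathbb{R}^4$. It permutes simply transitively the eight octants of $S^3\setminus L$, and also eight disjoint facets of the $24$-cell. Using its generators to pair the other sixteen facets makes these eight fit together exactly as the octants do. This replaces the triangulations, the case analysis of cusps and boundary components, and the Kirby calculus of \cite{S1}. It also shows that $S^3\setminus L$ bounds a non-orientable manifold of volume $4\pi^2/3$, half that of $\cX$.

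The techniques come from earlier work. Gluing copies of a polytope according to labels on its faces is the colouring construction of \cite{V} and \cite{DJ}, and the three-colouring of the $24$-cell is used in \cite{KM}. The closest construction to ours is in \cite[Section 3]{S2}. There Slavich pairs two colour classes of a single $24$-cell by two sign changes, and gets two boundary components of four octahedra each; we use three sign changes and get a connected boundary. Closing a boundary component with a free involution is a standard device, see \cite{M1} and \cite{S3}. Martelli \cite{M1} uses it to show that many octahedral manifolds bound, with a volume bound far larger than two $24$-cells. Finally, shrinking arcs of a link to ideal vertices is Thurston's method \cite{T}, and Martelli \cite{M2} recognises the Borromean rings from a colouring in a similar way.

In Section \ref{sec:M} we define a $3$-manifold $M$. In Section \ref{sec:X} we build $\cX$ with boundary $M$, and in Section \ref{sec:L} we identify $M$ with $S^3\setminus L$.

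\section{A $3$-manifold from a labelled octahedron}\label{sec:M}

Let $\cO$ be the regular ideal hyperbolic octahedron. Ideal vertices are never counted as points of a polytope. The faces of $\cO$ fall into two checkerboard classes of four. A \emph{standard labelling} gives the label $3$ to all faces of one class, and the labels $1,1,2,2$ to the faces of the other. Every permutation of the four faces in a class is induced by an isometry of $\cO$, so there is only one standard labelling up to isometry. If we view $\cO$ as a bipyramid with apexes $a,b$ over the square $k_0k_1k_2k_3$, it reads
\begin{equation}\label{labels}
\begin{array}{ll}
\text{label }1: & ak_1k_2,\quad ak_3k_0;\\
\text{label }2: & bk_2k_3,\quad bk_0k_1;\\
\text{label }3: & ak_0k_1,\quad bk_1k_2,\quad ak_2k_3,\quad bk_3k_0.
\end{array}
\end{equation}
Let $E$ be the group $(\mathbb{Z}/2\mathbb{Z})^3$, written multiplicatively, with basis $g_1,g_2,g_3$.

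\begin{defin}\label{def:M}
Give $\cO$ a standard labelling. The space $M$ is the quotient of $E\times\cO$ by the identifications
\[
(h,p)\sim(hg_i,p)\quad\text{for $p$ in a face labelled $i$.}
\]
\end{defin}

Adjacent faces have different labels, so four octahedra close up around each edge and $M$ is a $3$-manifold. It is connected because the $g_i$ generate $E$. The group $E$ acts on $M$ through the first factor, permuting the eight octahedra freely and isometrically.

\begin{prop}\label{tau}
The manifold $M$ is orientable, and the involution $\tau=g_1g_2g_3$ reverses its orientation and has no fixed points.
\end{prop}

\begin{proof}
Let $s\colon E\to\{\pm1\}$ be the homomorphism sending each $g_i$ to $-1$, and orient $\{h\}\times\cO$ according to $s(h)$. Every gluing is the identity between faces of oppositely oriented copies, so this orients $M$. Since $s(\tau)=-1$, the map $\tau$ reverses the orientation. A point of $\cO$ lies in at most two faces, so the stabiliser of a point of $M$ is generated by at most two of the $g_i$ and does not contain $\tau$.
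\end{proof}

\section{The ambient $4$-manifold}\label{sec:X}

\subsection{The $24$-cell}

We use the open ball of radius $\sqrt2$ in $\mathbb{R}^4$ as the Klein model of $\mathbb{H}^4$. The regular ideal $24$-cell $\cC$ has ideal vertices $\pm e_i\pm e_j$, $i\ne j$. Its facets are regular ideal octahedra, lying in the hyperplanes
\[
x_j=\pm1,\qquad \varepsilon\cdot x=2\quad\big(\varepsilon\in\{\pm1\}^4\big).
\]
Facets of the first kind are \emph{green}. A facet of the second kind is \emph{red} if $\varepsilon$ has an even number of minus signs, and \emph{blue} otherwise.

We need the well-known fact that \emph{facets of the same colour are disjoint, and facets which meet are orthogonal}. To check it, write each hyperplane as $n\cdot x=1$, with $n=\pm e_j$ or $n=\varepsilon/2$. The unit Lorentzian normals of two distinct such hyperplanes have product $2\,n\cdot n'-1$. Either $n\cdot n'=1/2$ and the hyperplanes are orthogonal, or $n\cdot n'\le0$ and they are disjoint in $\mathbb{H}^4$. For equal colours, $n\cdot n'$ is $0$ or $-1$.

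\subsection{Face pairings}

Let $E$ act on $\cC$ by the isometries
\begin{align*}
g_1&=\diag(-1,-1,1,1),\\
g_2&=\diag(1,1,-1,-1),\\
g_3&=\diag(-1,1,-1,1).
\end{align*}
This identifies $E$ with the group of even sign changes. Hence $E$ acts simply transitively on the red facets, and also on the blue ones.

Give the label $1$ to the green facets $x_1=\pm1$ and $x_2=\pm1$, the label $2$ to the green facets $x_3=\pm1$ and $x_4=\pm1$, and the label $3$ to the blue facets. The action of $E$ preserves these labels.

\begin{defin}\label{def:Y}
The space $\cY$ is the quotient of $\cC$ by the identifications
\[
p\sim g_ip\quad\text{for $p$ in a facet labelled $i$.}
\]
\end{defin}

\begin{teo}\label{teo:Y}
The space $\cY$ is a complete, non-orientable hyperbolic $4$-manifold with totally geodesic boundary $M$. In particular, the eight octahedra give $M$ a complete hyperbolic structure.
\end{teo}

\begin{proof}
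For $p\in\cC$, let $E_p$ be the subgroup generated by those $g_i$ for which $p$ lies in a facet labelled $i$. Since $E$ preserves labels, the equivalence class of $p$ is its orbit under $E_p$. No non-trivial element of $E_p$ fixes $p$. Indeed, if $p$ lies in a blue facet, every non-trivial element of $E$ moves that facet to a disjoint one. Otherwise $E_p$ is trivial, or $p$ lies in one green facet and the only non-trivial element of $E_p$ sends it to the opposite facet.

Choose a ball $D$ about $p$ which meets only the facet hyperplanes through $p$, and whose translates under $E_p$ are disjoint. Put $U=D\cap\cC$. A neighbourhood of the image of $p$ in $\cY$ is obtained from the disjoint sets $hU$, $h\in E_p$, by identifying $hq$ with $hg_iq$ whenever $q\in U$ lies in a facet labelled $i$. For each generator $g_i$ of $E_p$, let $\rho(g_i)$ be the reflection of $\mathbb{H}^4$ in the unique facet labelled $i$ through $p$. There are at most two such mirrors and they are orthogonal, so $\rho$ extends to a homomorphism on $E_p$. The map
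\[
hq\longmapsto\rho(h)q\qquad(h\in E_p,\ q\in U)
\]
is isometric on each $hU$ and makes exactly the identifications above. Its image is $D$, unless $p$ lies in a red facet. In that case the red hyperplane is orthogonal to the mirrors, and the image is the half of $D$ on one side of it. These charts make $\cY$ a hyperbolic manifold with totally geodesic boundary, the boundary being the image of the red facets.

The distance from the centre of $\cC$ is $E$-invariant, so it descends to a proper $1$-Lipschitz function on $\cY$. Hence $\cY$ is complete. Each $g_i$ preserves the orientation of $\cC$, and therefore that of $\partial\cC$. The pairings of an orientable gluing would have to reverse the latter, so $\cY$ is non-orientable.

It remains to identify the boundary. Take $\cO$ to be the red facet
\[
x_1+x_2+x_3+x_4=2,\qquad 0\le x_j\le1.
\]
It meets the green facets in its four faces $x_j=1$, which inherit the labels $1,1,2,2$. It meets the blue facets in its four faces $x_j=0$, which inherit the label $3$. This is a standard labelling. The map $(h,p)\mapsto hp$ identifies $E\times\cO$ with the disjoint union of the red facets, and turns the identifications of Definition \ref{def:M} into those of Definition \ref{def:Y}. Thus $\partial\cY=M$.
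\end{proof}

\begin{teo}\label{teo:X}
The manifold $M$ geometrically bounds an orientable hyperbolic $4$-manifold $\cX$ tessellated by two copies of $\cC$.
\end{teo}

\begin{proof}
The orientation double cover of $\cY$ is connected and is tessellated by two copies of $\cC$. Since $M$ is orientable, the boundary of this cover consists of two copies of $M$. Let $\cX$ be obtained by identifying each point of the second copy with its image under $\tau$.

By Proposition \ref{tau}, the isometric involution $\tau$ has no fixed points. So near each identified pair of points we are gluing two half-balls into a ball, and $\cX$ is a hyperbolic manifold whose totally geodesic boundary is the first copy of $M$. It is orientable because $\tau$ reverses orientation. As $\tau$ matches the eight octahedra in pairs, the two $24$-cells tessellate $\cX$. The distance to the centre in each cell again defines a proper $1$-Lipschitz function, so $\cX$ is complete.
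\end{proof}

\begin{oss}
The volume of $\cC$ is $4\pi^2/3$ \cite{RT2}, so $\cY$ and $\cX$ have volumes $4\pi^2/3$ and $8\pi^2/3$. By the Gauss--Bonnet formula $\mathrm{Vol}=\frac{4\pi^2}{3}\chi$, the volume of $\cY$ is the least possible.
\end{oss}

\section{The boundary as a link complement}\label{sec:L}

Together with Theorems \ref{teo:Y} and \ref{teo:X}, the next proposition proves Theorem \ref{main}.

\begin{prop}\label{link}
The complement $S^3\setminus L$ is homeomorphic to $M$.
\end{prop}

\begin{proof}
Let $g_i$ act on $S^3$ by changing the sign of $u_i$. This action of $E$ preserves $L$. The octant $Q=\{u_1,u_2,u_3\ge0\}\cup\{\infty\}$ is a closed ball, bounded by the three discs $Q_i\subset Q$ fixed by the reflections $g_i$. The map $(h,u)\mapsto hu$ presents $S^3\setminus L$ as the quotient of $E\times(Q\setminus L)$ by
\[
(h,u)\sim(hg_i,u)\quad\text{for }u\in Q_i\setminus L.
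\]
So it is enough to find a homeomorphism $Q\setminus L\to\cO$ taking each $Q_i\setminus L$ to the union of the faces labelled $i$.

The link meets $Q$ in six disjoint arcs of $\partial Q$, shown in Figure \ref{fig:octant}:
\[
k_j=K_j\cap Q\quad(j=0,1,2,3),\qquad a=A^+\cap Q,\qquad b=B^+\cap Q.
\]
The arc $k_0$ is the whole $u_3$-edge of $Q$. From $0$ to $\infty$, the other two edges meet the arcs in the following order:
\[
\begin{array}{ll}
u_1\text{-edge}: & k_0,\ k_1,\ b,\ k_2,\ k_3,\ b,\ k_0;\\
u_2\text{-edge}: & k_0,\ a,\ k_1,\ k_2,\ a,\ k_3,\ k_0.
\end{array}
\]
Shrink each of the six arcs to a point. They are disjoint tame arcs in the boundary of a ball, so the result is again a ball, and $Q\setminus L$ is the complement of the six points. The twelve segments of the two edges triangulate its boundary:
\begin{enumerate}
\item the parts of $Q_1$ inside and outside $a$ become $ak_1k_2$ and $ak_3k_0$;
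\item the parts of $Q_2$ inside and outside $b$ become $bk_2k_3$ and $bk_0k_1$;
\item the four parts into which $k_1,k_2,k_3$ cut $Q_3$ become, from the origin outwards, $ak_0k_1$, $bk_1k_2$, $ak_2k_3$ and $bk_3k_0$.
\end{enumerate}
This is the list \eqref{labels}. The resulting homeomorphism onto the boundary of the closed octahedron extends over the ball by coning. Deleting the six vertices gives the required map.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\draw[->] (0,0)--(8.5,0) node[right] {$u_1$};
\draw[->] (0,0)--(0,7.5) node[above] {$u_2$};
\draw[line width=1.8pt] (-3.8,0)--(0,0)--(0,-3.3);
\foreach \r in {2,4,6}{\draw[line width=1.8pt] (\r,0) arc (0:90:\r);}
\draw[line width=1.8pt] (0,5) arc (90:270:2);
\draw[line width=1.8pt] (3,0) arc (180:360:2);
\node at (-2.5,-.6) {$k_0$};
\node at (-.7,-2.4) {$k_0$};
\node at (45:2.65) {$k_1$};
\node at (45:4.65) {$k_2$};
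\node at (45:6.65) {$k_3$};
\node at (-2.5,3) {$a$};
\node at (5,-2.6) {$b$};
\node at (-2.8,6.3) {$Q_1$};
\node at (8,-2.6) {$Q_2$};
\node at (7.3,6.3) {$Q_3$};
\end{tikzpicture}
\caption{The boundary of the octant $Q$, cut along $k_0$ and laid flat. The arcs of $L$ are thick.}\label{fig:octant}
\end{figure}

We end with the comparison to \cite{S1}, which is not used in the proof above.

\begin{prop}\label{same}
The geometrically bounding $3$-manifold constructed in \cite[Section 3]{S1} is isometric to $M$.
\end{prop}

\begin{proof}
We recall its definition. Take two copies of $\cC$, and pair their green facets by the map $S$ exchanging the copies. Within each copy, pair the blue facets with $\varepsilon_1=\varepsilon_2$ by the transposition $F$ of $x_3,x_4$, and the other blue facets by the transposition $G$ of $x_1,x_2$. The manifold is the image of the red facets $\pm(+,-,+,-)$ and $\pm(+,-,-,+)$ of both copies.

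Label a facet $1$, $2$ or $3$ according as it is paired by $F$, $G$ or $S$. These three commuting involutions preserve the labels, and the group they generate acts simply transitively on the eight red facets just listed. The blue neighbours of $(+,-,+,-)$ arise by changing one sign, so two have label $1$ and two have label $2$. Its green neighbours have label $3$. This is a standard labelling, so the gluing is that of Definition \ref{def:M} with $(g_1,g_2,g_3)=(F,G,S)$.
\end{proof}

\begin{oss}\label{picture}
A full twist along a disc bounded by an unknotted component does not change a link complement \cite[Chapter 9]{R}. Theorem \ref{main} therefore also holds for the closure of any braid $\sigma_1^{2m_1}\sigma_2^{2m_2}\sigma_1^{2m_3}\sigma_2^{2m_4}$, together with its axis and a small circle around each of the four twist regions.

We read Figure 1 in the arXiv version of \cite{S1} as the closure of $\sigma_1^{\pm1}\sigma_2^{\pm1}\sigma_2^{\pm1}\sigma_1^{\pm1}$, with its axis and a small circle beside each crossing. This is a twisted form of $L$, except that the small circles come in the cyclic order $A,B,B,A$ instead of $A,B,A,B$. If our reading is right, that order has to be corrected, and we do not claim the theorem for it. Two consecutive circles around the same pair of strands cobound an annulus, whereas essential loops in different cusps of a hyperbolic manifold are never freely homotopic. By Propositions \ref{link} and \ref{same}, the alternating order gives exactly the manifold constructed in \cite{S1}.
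\end{oss}

\begin{thebibliography}{99}

\bibitem{DJ} M. W. Davis, T. Januszkiewicz: \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451

\bibitem{KM} A. Kolpakov, B. Martelli: \emph{Hyperbolic four-manifolds with one cusp}, Geom. Funct. Anal. 23 (2013), 1903--1933

\bibitem{KMT} A. Kolpakov, B. Martelli, S. Tschantz: \emph{Some hyperbolic three-manifolds that bound geometrically}, Proc. Amer. Math. Soc. 143 (2015), 4103--4111; erratum, 144 (2016), 3647--3648

\bibitem{LR1} D. D. Long, A. W. Reid: \emph{On the geometric boundaries of hyperbolic $4$-manifolds}, Geom. Topol. 4 (2000), 171--178

\bibitem{LR2} D. D. Long, A. W. Reid: \emph{Constructing hyperbolic manifolds which bound geometrically}, Math. Res. Lett. 8 (2001), 443--456

\bibitem{M1} B. Martelli: \emph{Hyperbolic three-manifolds that embed geodesically}, arXiv:1510.06325

\bibitem{M2} B. Martelli: \emph{Five tori in $S^4$}, arXiv:2401.03460

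\bibitem{RT1} J. G. Ratcliffe, S. T. Tschantz: \emph{Gravitational instantons of constant curvature}, Class. Quantum Grav. 15 (1998), 2613--2627

\bibitem{RT2} J. G. Ratcliffe, S. T. Tschantz: \emph{The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. 9 (2000), 101--125

\bibitem{R} D. Rolfsen: \emph{Knots and links}, AMS Chelsea Publishing (2003)

\bibitem{S1} L. Slavich: \emph{A geometrically bounding hyperbolic link complement}, Algebr. Geom. Topol. 15 (2015), no. 2; arXiv:1402.2208

\bibitem{S2} L. Slavich: \emph{Some hyperbolic $4$-manifolds with low volume and number of cusps}, arXiv:1402.2580

\bibitem{S3} L. Slavich: \emph{The complement of the figure-eight knot geometrically bounds}, Proc. Amer. Math. Soc. 145 (2017), 1275--1285

\bibitem{T} W. P. Thurston: \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton (1979)

\bibitem{V} A. Yu. Vesnin: \emph{Three-dimensional hyperbolic manifolds of L\"obell type}, Sibirsk. Mat. Zh. 28 (1987), no. 5, 50--53

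\end{thebibliography}
\end{document}
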